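\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of uniqueness of dissipative solutions\\ of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Jamr\'oz's theorem that the Camassa-Holm equation has only one dissipative weak solution for each initial datum in $H^1(\R)$. Along characteristics issued at a positive time, the square root of the Jacobian solves a linear ordinary differential equation up to its first zero, and vanishes afterwards. This leads to a direct estimate of the difference of two solutions. Its constants depend on the energy alone, so the starting time can be sent to zero.
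\end{abstract}

{\bf MSC Classification 2010:} 35L65, 37K10

\section{Introduction}

The Camassa-Holm equation \cite{CH},
\begin{equation*}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation*}
describes the horizontal velocity $u(t,x)$ of unidirectional waves on shallow water. It has peaked solitons, and it also has smooth solutions that break: their slope tends to $-\infty$ in finite time while their height stays bounded \cite{CE}. To follow a wave past breaking one passes to the nonlocal form
\begin{align}
&u_t+(u^2/2)_x+P_x=0, \label{eq_CH1}\\
&P(t,\cdot)=\tfrac12e^{-|\cdot|}*\left(u^2+\tfrac12u_x^2\right)(t,\cdot), \label{eq_CH2}\\
&u(0,\cdot)=u_0, \label{eq_CH3}
\end{align}
which requires only that the energy $\|u(t,\cdot)\|_{H^1}^2=\int_\R(u^2+u_x^2)\,dx$ be finite.

\begin{definition}[Weak solutions]
A \emph{weak solution} with datum $u_0\in H^1(\R)$ is a function $u\in C([0,\infty)\times\R)\cap L^\infty([0,\infty),H^1(\R))$ for which \eqref{eq_CH1}-\eqref{eq_CH2} hold in distributions and \eqref{eq_CH3} holds pointwise.
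\end{definition}

The datum does not determine a weak solution, since the energy that concentrates at breaking may be either returned to the wave \cite{BC1} or lost \cite{BC2}. The following conditions select the second behaviour.

\begin{definition}[Dissipative weak solutions]
\label{Def_diss}
A weak solution is \emph{dissipative} if it satisfies
\begin{itemize}
\item the Oleinik condition: $u_x(t,x)\le c\,(1+1/t)$ almost everywhere, for some constant $c$;
\item the energy condition: $\|u(t,\cdot)\|_{H^1}\le\|u_0\|_{H^1}$ for all $t>0$.
\end{itemize}
\end{definition}

Xin and Zhang \cite{XZ} proved, by vanishing viscosity, that every $u_0\in H^1(\R)$ is the datum of at least one dissipative weak solution. Semigroups of such solutions were then built in Lagrangian variables by Bressan and Constantin \cite{BC2} and by Holden and Raynaud \cite{HR}. Uniqueness is due to Jamr\'oz \cite{J}, whose strategy goes back to the work of Dafermos \cite{Daf} on the Hunter-Saxton equation. Two later proofs treat narrower settings. Cai, Chen and Mei \cite{CCM} consider peakon-antipeakon data. Grunert \cite{G} considers data with $u_0'$ bounded above, and a notion of solution which includes an auxiliary transported measure and further regularity conditions. We prove the theorem in the generality of \cite{J}.

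\begin{theorem}
\label{Th_main}
For each $u_0\in H^1(\R)$, problem \eqref{eq_CH1}-\eqref{eq_CH3} has exactly one dissipative weak solution.
\end{theorem}

As in \cite{J}, the existence assertion is the theorem of Xin and Zhang just stated. Our proof of uniqueness uses only textbook real analysis. It rests on an estimate for solutions whose slope is bounded above down to $t=0$. For $E>0$, let $\OO_E$ be the set of weak solutions $u$, with any datum, such that
\begin{equation*}
\|u(t,\cdot)\|_{H^1}^2\le E\ \text{ for all } t\ge0,
\qquad u_x\le K\ \text{ a.e., for some } K=K(u)\in[0,\infty).
\end{equation*}

\begin{theorem}
\label{Th_stab}
There is $T>0$, depending only on $E$, such that any $u_1,u_2\in\OO_E$ satisfy
\begin{equation*}
\sup_{[0,T]\times\R}|u_1-u_2|\le2\delta+\sqrt{2E\delta},
\qquad\text{where }\ \delta:=\|u_1(0,\cdot)-u_2(0,\cdot)\|_{H^1}.
\end{equation*}
\end{theorem}

The point is that $K$ enters neither $T$ nor the bound. A dissipative solution restarted at time $\varepsilon>0$ belongs to $\OO_E$, and the energy condition makes $u(\varepsilon,\cdot)$ converge to $u_0$ in $H^1$. Theorem \ref{Th_main} therefore follows by letting $\varepsilon\to0$.

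Three remarks place the argument among earlier ones.
\begin{enumerate}[i)]
\item In \cite{J} the characteristics start at $t=0$, where the Oleinik bound is not integrable and they might a priori branch. Much of that paper is spent showing that well-behaved characteristics reach almost every point. This takes time-reversed solutions, a Vitali covering argument and a previously developed theory of nonunique characteristics. From a positive time, the flow is a monotone Lipschitz map of $\R$ onto $\R$, and the substitution rule for integrals replaces all of this.

\item Both \cite{J} and \cite{G} end by identifying the solution with that of a Lagrangian system with discontinuous right-hand side, whose well-posedness they quote. We compare the two solutions directly, labelling characteristics by their starting points. The discontinuity is handled by Lemma \ref{Lem_comp}, a statement about the scalar equation $\ddot\varphi=a\varphi$.

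\item Several ingredients are borrowed. The equation for $u$ along characteristics and its proof on a thin strip are due to Dafermos, see \cite[Lemma 3.1]{Daf}. Differentiation of the characteristic equations in the label is used for uniqueness in \cite{BCZ}. The square root of the Jacobian was used by Lenells \cite{Len} for the Hunter-Saxton equation and by Lee \cite{Lee} to construct periodic conservative solutions of the Camassa-Holm equation. Equation \eqref{eq_phi} below appears in \cite{Lee}; see also \cite{Pre}. That the discontinuity at breaking is crossed transversally, and so is harmless after integration in time, is the idea behind the contraction argument of \cite{BC2}. Stability results for the constructed semigroups can be found in \cite{BC2,HR,GHR}. Our contribution is to derive the stopped linear equation for an \emph{arbitrary} member of $\OO_E$, and to deduce from it an estimate free of $K$.
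\end{enumerate}

\noindent Section \ref{Sec_char} sets up the characteristics, and Section \ref{Sec_ODE} contains two lemmas on the linear equation. In Section \ref{Sec_rep} we express the energy density through solutions of that equation. Theorems \ref{Th_stab} and \ref{Th_main} are proved in Section \ref{Sec_proof}.

\section{Forward characteristics}
\label{Sec_char}

Throughout this section $u\in\OO_E$ and $u_0=u(0,\cdot)$. By continuity,
\begin{equation}
\label{eq_osl}
u(t,x')-u(t,x)\le K(x'-x)\qquad\text{for all } t\ge0 \text{ and } x<x'.
\end{equation}
Spatial derivatives are taken pointwise where they exist and are finite, and are set to $0$ elsewhere. Thus $u_x$ is a real-valued Borel function and $u_x\le K$ everywhere. The energy bound and \eqref{eq_CH2} give
\begin{equation}
\label{eq_bounds}
u^2\le E,\qquad |u(t,x)-u(t,x')|^2\le E|x-x'|,\qquad |P_x|\le P\le E.
\end{equation}
For every $t$ the function $P_x(t,\cdot)$ is absolutely continuous, with $-P_{xx}=u^2-P+\frac12u_x^2$.

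\begin{lemma}
\label{Lem_char}
For each $\xi\in\R$ the problem $y_t=u(t,y)$, $y(0,\xi)=\xi$ has a unique solution on $[0,\infty)$. The map $y(t,\cdot)$ is nondecreasing, Lipschitz with constant $e^{Kt}$, and onto $\R$. The functions
\begin{equation*}
U(t,\xi):=u(t,y(t,\xi)),\qquad p(t,\xi):=P(t,y(t,\xi)),\qquad q(t,\xi):=P_x(t,y(t,\xi))
\end{equation*}
satisfy, for all $t$ and $\xi$,
\begin{equation}
\label{eq_char}
y(t,\xi)=\xi+\int_0^tU(s,\xi)\,ds,\qquad U(t,\xi)=u_0(\xi)-\int_0^tq(s,\xi)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Global solutions exist by Peano's theorem, as $u$ is continuous and bounded. By \eqref{eq_osl}, any two solutions $y,\bar y$ of the differential equation obey $\frac d{dt}(y-\bar y)^2\le2K(y-\bar y)^2$. This gives uniqueness and the Lipschitz bound. It also shows that solutions which meet stay together, so their order is preserved. Since $|y(t,\xi)-\xi|\le t\sqrt E$, the map $y(t,\cdot)$ is onto.

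It remains to prove the second identity in \eqref{eq_char}. Fix $\xi$ and put $v(s,z):=u(s,y(s,\xi)+z)$. Because $u_t=-uu_x-P_x$, the function $u$ is of class $H^1$ on bounded open subsets of $(0,\infty)\times\R$. The change of variables is $C^1$, so the chain rule applies and gives
\begin{equation*}
v_s+\tfrac12\partial_z\big(v-v(s,0)\big)^2=-P_x(s,y(s,\xi)+z).
\end{equation*}
Integrate over $(0,t)\times(0,h)$ and divide by $h$:
\begin{equation*}
\frac1h\int_0^h\big(v(t,z)-v(0,z)\big)dz+\int_0^t\frac{(v(s,h)-v(s,0))^2}{2h}\,ds
=-\int_0^t\frac1h\int_0^hP_x(s,y(s,\xi)+z)\,dz\,ds.
\end{equation*}
The second integrand is at most $\frac12\int_0^hv_z^2(s,z)\,dz$, which is bounded by $E$ and tends to $0$ with $h$ for each $s$. As $v$ and $P_x(s,\cdot)$ are continuous and bounded, dominated convergence yields the identity when $h\to0$.
\end{proof}

The substitution rule holds for every nondecreasing absolutely continuous map, injective or not (see \cite[Chapter 7]{Rud}). Hence, for each $t$, each $\alpha<\beta$ and each locally integrable Borel function $g:\R\to\R$,
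\begin{equation}
\label{eq_subst}
\int_{y(t,\alpha)}^{y(t,\beta)}g(x)\,dx=\int_\alpha^\beta g(y(t,\xi))\,y_\xi(t,\xi)\,d\xi.
\end{equation}

\section{Two lemmas for a linear equation}
\label{Sec_ODE}

From now on $0<T\le1/(1+E)$, and $C$ denotes positive constants that depend on $E$ only. For a pair of quantities $f_1,f_2$ we write $[f]:=f_1-f_2$.

Given $b\in\R$ and a measurable function $a$ with $|a|\le E$, let $\varphi\in W^{2,\infty}(0,T)$ be the solution of
\begin{equation}
\label{eq_lin}
\ddot\varphi=a\varphi,\qquad\varphi(0)=1,\qquad\dot\varphi(0)=b,
\end{equation}
and let $\chi$ be the indicator function of the set $\{\varphi>0\}$.

\begin{lemma}
\label{Lem_mono}
If $\varphi$ has a zero in $[0,T]$, then $\dot\varphi<0$ on all of $[0,T]$.
\end{lemma}

\begin{proof}
Let $M:=\max_{[0,T]}|\dot\varphi|>0$. Since $\varphi$ has a zero, $|\varphi|\le MT$. Any two values of $\dot\varphi$ therefore differ by at most $EMT^2<M$, so $\dot\varphi$ never vanishes. It is negative because $\varphi$ passes from $1$ to $0$.
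\end{proof}

The function $\chi\dot\varphi^2$ jumps at the zero of $\varphi$. As an element of $L^1(0,T)$, it still depends on $(a,b)$ in a locally Lipschitz way.

\begin{lemma}
\label{Lem_comp}
Let $\varphi_i,\chi_i$ correspond to $(a_i,b_i)$ for $i=1,2$, and set
\begin{equation*}
w:=1+|b_1|+|b_2|,\qquad d:=|[b]|+w\int_0^T|[a]|\,dt.
\end{equation*}
Then $|\varphi_i|+|\dot\varphi_i|\le Cw$ on $[0,T]$, and
\begin{equation*}
\int_0^T\Big(\big|[\chi\varphi^2]\big|+\big|[\chi\dot\varphi^2]\big|\Big)dt\le CTwd.
\end{equation*}
\end{lemma}

\begin{proof}
The first bound follows from Gronwall's inequality. The difference $\psi:=[\varphi]$ solves $\ddot\psi=a_1\psi+[a]\varphi_2$ with $\psi(0)=0$ and $\dot\psi(0)=[b]$. Gronwall's inequality gives $|\dot\psi|\le Cd$, and hence $|\psi|\le CTd$. Since $\chi\varphi^2=\max(\varphi,0)^2$, we obtain
\begin{equation}
\label{eq_easy}
\big|[\chi\varphi^2]\big|+\big|[\dot\varphi^2]\big|\le Cwd\qquad\text{on }[0,T].
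\end{equation}
By Lemma \ref{Lem_mono}, $\chi_i$ is a.e. the indicator of $(0,\tau_i)$, where $\tau_i$ is the zero of $\varphi_i$, or $\tau_i=T$ if there is none. By symmetry we may assume $\tau_2\le\tau_1$. As $[\chi\dot\varphi^2]=\chi_1[\dot\varphi^2]+[\chi]\dot\varphi_2^2$, the only term not covered by \eqref{eq_easy} is $\int_{\tau_2}^{\tau_1}\dot\varphi_2^2\,dt$. If $\tau_2<\tau_1$, then $\varphi_2(\tau_2)=0$, $\dot\varphi_2<0$ and $\varphi_1(\tau_1)\ge0$. Therefore
\begin{equation*}
\int_{\tau_2}^{\tau_1}\dot\varphi_2^2\,dt\le Cw\int_{\tau_2}^{\tau_1}(-\dot\varphi_2)\,dt=-Cw\,\varphi_2(\tau_1)\le Cw\,\psi(\tau_1)\le CTwd.\qedhere
\end{equation*}
\end{proof}

\section{Representation of the energy density along characteristics}
\label{Sec_rep}

We return to a solution $u\in\OO_E$ and pull back the source of $P$ by the flow:
\begin{equation*}
m(t,\xi):=\left(u^2+\tfrac12u_x^2\right)(t,y(t,\xi))\,y_\xi(t,\xi)\ge0.
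\end{equation*}
By \eqref{eq_subst}, $\int_\R m(t,\xi)\,d\xi\le E$. Applying \eqref{eq_subst} on each side of $y(t,\xi)$ to the convolutions that define $P$ and $P_x$, we find, for all $t$ and $\xi$,
\begin{equation}
\label{eq_pq}
\begin{aligned}
p(t,\xi)&=\frac12\int_\R k(t,\xi,\eta)\,m(t,\eta)\,d\eta,\qquad\text{where }\ k(t,\xi,\eta):=e^{-|y(t,\xi)-y(t,\eta)|},\\
q(t,\xi)&=\frac12\int_\R\sgn(\eta-\xi)\,k(t,\xi,\eta)\,m(t,\eta)\,d\eta.
\end{aligned}
\end{equation}
To compute $m$, let $\varphi(\cdot,\xi)$ solve, for each $\xi$,
\begin{equation}
\label{eq_phi}
\ddot\varphi=a\varphi,\quad\varphi(0,\xi)=1,\quad\dot\varphi(0,\xi)=b(\xi),
\qquad\text{where }\ a:=\tfrac12(U^2-p),\quad b:=\tfrac12u_0'.
\end{equation}
Dots denote time derivatives. By \eqref{eq_bounds} we have $|a|\le E$, so this is an instance of \eqref{eq_lin}. Picard iteration shows that $\varphi$ and $\dot\varphi$ are measurable in $(t,\xi)$. As before, $\chi$ is the indicator of $\{\varphi>0\}$.

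\begin{proposition}
\label{Prop_rep}
Almost everywhere in $(0,T)\times\R$,
\begin{equation*}
y_\xi=\chi\varphi^2,\qquad u_x^2(t,y)\,y_\xi=4\chi\dot\varphi^2,
\qquad\text{and hence}\qquad m=U^2\chi\varphi^2+2\chi\dot\varphi^2.
\end{equation*}
\end{proposition}

\begin{proof}
Put
\begin{equation*}
J:=y_\xi,\qquad W:=u_x(t,y)\,J,\qquad H:=u_x^2(t,y)\,J.
\end{equation*}
These definitions give
\begin{equation}
\label{eq_alg}
J\ge0,\qquad W\le KJ,\qquad W^2=JH,\qquad H=0\ \text{ where } J=0.
\end{equation}
On $(0,T)\times\R$ the function $J$ is bounded, and $H$ is integrable by \eqref{eq_subst}. So $J,W,H$ are all integrable on every rectangle $(0,T)\times(\alpha,\beta)$. Taking $g=1$, $g=u_x$ and $g=-P_{xx}$ in \eqref{eq_subst}, we get, at each time,
\begin{equation*}
y\Big|_\alpha^\beta=\int_\alpha^\beta J\,d\xi,\qquad
U\Big|_\alpha^\beta=\int_\alpha^\beta W\,d\xi,\qquad
-q\Big|_\alpha^\beta=\int_\alpha^\beta\left(2aJ+\tfrac12H\right)d\xi.
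\end{equation*}
Subtract \eqref{eq_char} at $\alpha$ from \eqref{eq_char} at $\beta$, insert these formulas and exchange the integrals. Since $\alpha<\beta$ are arbitrary, for each $t$ and a.e. $\xi$ we obtain
\begin{equation}
\label{eq_JW}
J=1+\int_0^tW\,ds,\qquad W=2b+\int_0^t\left(2aJ+\tfrac12H\right)ds.
\end{equation}

By Fubini's theorem, for a.e. $\xi$ the integrands belong to $L^1(0,T)$ and \eqref{eq_JW} holds for a.e. $t$. Fix such a $\xi$, and redefine $J$ and $W$ on a null set of times so that \eqref{eq_JW} holds on all of $[0,T]$. Then $W$ is absolutely continuous, $J$ is $C^1$, and \eqref{eq_alg} still holds for a.e. $t$.

Since $\dot J=W\le KJ$, the nonnegative function $e^{-Kt}J$ is nonincreasing. Thus there is $\tau\in(0,T]$ such that $J>0$ on $[0,\tau)$ and $J=0$ on $(\tau,T]$.

On $[0,\tau)$ the function $\rho:=\sqrt J$ has the locally absolutely continuous derivative $\dot\rho=W/(2\rho)$, and a.e.
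\begin{equation*}
\ddot\rho=\frac{\dot W}{2\rho}-\frac{W^2}{4\rho^3}=a\rho+\frac H{4\rho}-\frac H{4\rho}=a\rho.
\end{equation*}
Moreover $\rho(0)=1$ and $\dot\rho(0)=b$. Hence $\rho=\varphi$ on $[0,\tau)$, and a.e. on this interval $\chi=1$, $J=\varphi^2$ and $H=W^2/J=4\dot\varphi^2$.

If $\tau<T$, then $\varphi(\tau)=0$ by continuity, so $\chi=0$ on $(\tau,T]$ by Lemma \ref{Lem_mono}. On that interval $J=0$, and $H=0$ a.e. by \eqref{eq_alg}. The asserted identities therefore hold there as well.
\end{proof}

The constant $K$ is absent from \eqref{eq_char}, \eqref{eq_pq}, \eqref{eq_phi} and the statement of Proposition \ref{Prop_rep}. It will not be needed again.

\section{The stability estimate and proof of Theorem \ref{Th_main}}
\label{Sec_proof}

\begin{proof}[\bf Proof of Theorem \ref{Th_stab}]
Quantities built from $u_i$ carry the index $i$. We measure the distance between the two solutions by the number
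\begin{equation*}
D:=\delta+\sup_{\xi\in\R}\int_0^T\big(|[p]|+|[q]|\big)(t,\xi)\,dt,
\end{equation*}
which is finite by \eqref{eq_bounds}. Part 1 bounds $[m]$ in terms of $D$. Part 2 inserts this bound into \eqref{eq_pq} and closes the estimate.

\medskip\noindent{\bf Part 1.}
Since $\|u_1(0,\cdot)-u_2(0,\cdot)\|_{L^\infty}\le\delta$ and $T\le1$, equations \eqref{eq_char} and the definition of $a$ give, for all $t\le T$ and all labels,
\begin{equation}
\label{eq_D}
|[U]|\le D,\qquad|[y]|\le D,\qquad\int_0^T|[a]|\,dt\le CD.
\end{equation}
By Proposition \ref{Prop_rep}, almost everywhere
\begin{equation*}
|[m]|\le\big|[U^2]\big|\,\varphi_1^2+E\,\big|[\chi\varphi^2]\big|+2\,\big|[\chi\dot\varphi^2]\big|.
\end{equation*}
Apply Lemma \ref{Lem_comp} at the label $\eta$, with $w(\eta)=1+|b_1(\eta)|+|b_2(\eta)|$. By \eqref{eq_D} we have $d\le|[b]|+CwD$, so
\begin{equation}
\label{eq_m}
\int_0^T|[m]|\,dt\le CT\big(w\,|[b]|+w^2D\big)\qquad\text{for a.e. }\eta.
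\end{equation}

\medskip\noindent{\bf Part 2.}
The kernels in \eqref{eq_pq} satisfy $|[k]|\le2D$ by \eqref{eq_D}, and $k_2\le Ce^{-|\xi-\eta|}$ because $|y_2(t,\xi)-\xi|\le\sqrt E$. The factor $\sgn(\eta-\xi)$ is the same for both solutions. Writing $[km]=[k]m_1+k_2[m]$, we get
\begin{equation}
\label{eq_diffpq}
\big(|[p]|+|[q]|\big)(t,\xi)\le\int_\R|[km]|\,d\eta\le2ED+C\int_\R e^{-|\xi-\eta|}\,|[m]|(t,\eta)\,d\eta.
\end{equation}
As $\|b_i\|_{L^2}^2\le E$ and $\|[b]\|_{L^2}\le\delta\le D$, we have, uniformly in $\xi$,
\begin{equation*}
\int_\R e^{-|\xi-\eta|}w^2\,d\eta\le C,\qquad\int_\R e^{-|\xi-\eta|}w\,|[b]|\,d\eta\le CD,
\end{equation*}
the second bound following from the first by the Cauchy-Schwarz inequality. Now integrate \eqref{eq_diffpq} over $(0,T)$, use \eqref{eq_m}, and take the supremum over $\xi$. The result is
\begin{equation*}
D\le\delta+C_*TD,
\end{equation*}
where $C_*$ depends only on $E$. The choice $T:=\min\{1/(1+E),\,1/(2C_*)\}$ gives $D\le2\delta$.

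Finally, let $t\le T$ and $x\in\R$. By Lemma \ref{Lem_char}, $x=y_1(t,\xi)$ for some $\xi$. Then \eqref{eq_bounds} and \eqref{eq_D} yield
\begin{align*}
|u_1(t,x)-u_2(t,x)|&\le|[U](t,\xi)|+|u_2(t,y_2(t,\xi))-u_2(t,y_1(t,\xi))|\\
&\le D+\sqrt{ED}\le2\delta+\sqrt{2E\delta}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Th_main}]
A dissipative weak solution exists by \cite{XZ}. Let $u_1,u_2$ be two of them with the same datum $u_0$. Put $E:=1+\|u_0\|_{H^1}^2$ and take $T$ from Theorem \ref{Th_stab}. By Definition \ref{Def_diss}, for every $\varepsilon>0$ the shifted solutions $u_i(\varepsilon+\cdot,\cdot)$ belong to $\OO_E$. Hence
\begin{equation}
\label{eq_shift}
\sup_{[\varepsilon,\varepsilon+T]\times\R}|u_1-u_2|\le2\delta_\varepsilon+\sqrt{2E\delta_\varepsilon},
\qquad\delta_\varepsilon:=\|u_1(\varepsilon,\cdot)-u_2(\varepsilon,\cdot)\|_{H^1}.
\end{equation}
As $\varepsilon\to0$, the functions $u_i(\varepsilon,\cdot)$ stay bounded in $H^1$ and converge to $u_0$ locally uniformly, so they converge to $u_0$ weakly in $H^1$. By the energy condition,
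\begin{equation*}
\|u_i(\varepsilon,\cdot)-u_0\|_{H^1}^2\le2\|u_0\|_{H^1}^2-2\langle u_i(\varepsilon,\cdot),u_0\rangle_{H^1}\longrightarrow0.
\end{equation*}
Thus $\delta_\varepsilon\to0$, and \eqref{eq_shift} shows that $u_1=u_2$ on $[0,T]\times\R$. In particular $\delta_T=0$. Using \eqref{eq_shift} successively with $\varepsilon=T,2T,\dots$, we conclude that $u_1=u_2$ on $[0,\infty)\times\R$.
\end{proof}

\end{document}
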